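# Framing equals cutting at every positive regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Teleman proved that framing a holomorphic principal bundle along a smooth real hypersurface is equivalent to cutting it there, for framings of class $C^s$ with $s>1$ not an integer. We prove this homeomorphism of moduli spaces for every $s\in(0,\infty]$ and show that it fails for $s=0$. For $s<1$ the hypersurface need only be Lipschitz. The main step is a nonabelian jump theorem: bundles can be glued by a Dini continuous isomorphism exactly when it is CR, and the Dini condition is sharp. For merely continuous CR isomorphisms of vector bundles, the Hardy class solutions of the Riemann–Hilbert problem still form a locally free sheaf.

## 1. Introduction

### 1.1 Setting

Let $X$ be a complex manifold of dimension $n$, and let $G$ be any complex Lie group, with Lie algebra $\mathfrak g$. Let $S\subset X$ be a closed, co-oriented *Lipschitz hypersurface*: locally, in holomorphic coordinates, it is the graph of a Lipschitz function. Cutting $X$ along $S$ gives $\widehat X$, with boundary $S^-\sqcup S^+$.

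A *structure* $J$ on a smooth principal $G$-bundle is a bundle almost complex structure in the sense of [T1]. For $G=\mathrm{GL}_N$ this is a Dolbeault operator. In a local trivialization, $J$ is a $\mathfrak g$-valued $(0,1)$-form $a$. All structures are assumed continuous up to the boundary, and we use matrix notation.

We call $J$ *integrable* if $F(a):=\bar\partial a+a\wedge a$ vanishes as a distribution in the interior. A continuous section $f$ is *holomorphic* if $\bar\partial f+af=0$ weakly. Continuous functions with locally bounded $\bar\partial$ lie in $W^{1,q}_{\rm loc}$ for all $q<\infty$, so the usual rules of calculus apply to them.

Let $(Q,J)$ be a bundle with an integrable structure on $\widehat X$, and let $\gamma:Q|_{S^-}\to Q|_{S^+}$ be a continuous isomorphism. Locally, these data are forms $a^\pm$ on the two sides of $S$ and a map $\gamma:S\to G$. Gluing gives a topological bundle $Q^\gamma$ on $X$, whose sections satisfy $f^+=\gamma f^-$ on $S$.

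Let $1_\pm$ be the characteristic functions of the two local sides, and put $\nu=\bar\partial 1_+$. For a function $u$ and a $(0,1)$-form $v$ along $S$, write $\bar\partial_Su=v$ if $\bar\partial(u\nu)=v\wedge\nu$ as currents. We call $\gamma$ *CR* if
$$\bar\partial_S\gamma=\gamma a^--a^+\gamma. \tag{1}$$
This equation is read in holomorphic charts of $G$, and §2 shows that it is independent of all choices. For $C^1$ data it says that the two tangential Cauchy–Riemann operators agree via $\gamma$.

**Moduli spaces.** Here $X$ is compact. The parameter $\kappa$ of [T1] is $s-1$.

*For $1\le s\le\infty$* we use the definitions of [T1]. Fix a smooth bundle $P$ on $X$. Let $\mathcal M^s$ be the space of integrable $C^{s-1}$ structures on $P$, modulo $C^s$ gauge transformations equal to the identity on $S$. Define $\widehat{\mathcal M}^s$ in the same way for the pull-back of $P$ to $\widehat X$. Both carry the quotient topology. Let $\widehat{\mathcal M}^s_\downarrow$ be the subspace where the tautological isomorphism $\gamma=1$ is CR.

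*For $0\le s<1$*, gauge transformations of class $C^s$ do not preserve continuous structures. We therefore keep the framing as a variable, as in [T1, §3.2]. Fix a smooth $G$-bundle $\Phi$ near $S$.

- $\mathcal M^s$ is the set of isomorphism classes of triples $(P,J,\theta)$ on $X$. Here $J$ is integrable and $\theta:\Phi|_S\to P|_S$ is a $C^s$ isomorphism.
- $\widehat{\mathcal M}^s$ is the corresponding set of classes of $(Q,J,\theta^-,\theta^+)$ on $\widehat X$.
- $\widehat{\mathcal M}^s_\downarrow$ is the subspace where $\theta^+(\theta^-)^{-1}$ is CR.

Isomorphisms are $C^s$ up to the boundary, holomorphic in the interior, and preserve the framings. On each fixed bundle, the pairs (structure, framing) carry the $C^0\times C^s$ topology. The moduli spaces carry the resulting quotient topology. One may also fix the topological type of the framed bundle, since cutting and gluing identify these types.

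In all cases, pull-back defines a continuous map
$$\mathrm{cut}:\mathcal M^s\longrightarrow\widehat{\mathcal M}^s_\downarrow .$$
When $S$ separates $X$, the target is the fibre product $\mathcal M^-\times_{\mathcal C}\mathcal M^+$ of the two boundary framed moduli spaces over the CR structures on $S$.

### 1.2 Previous results

For smooth $S$ and non-integer $s>1$, Teleman [T1] proved that $\mathrm{cut}$ is a homeomorphism. For $s=\infty$ he proved this with the quotient topologies replaced by the initial topologies induced from finite $s$. In the same range he proved that $Q^\gamma$ is holomorphic when $J\in C^{s-1}$ and $\gamma\in C^s$ is CR. His proof matches jets along $S$ and then applies the Hölder Newlander–Nirenberg theorem of [T2].

To my knowledge these are the best results for general $n$ and $G$. Two special cases of the gluing problem are classical at low regularity.

- For $n=1$ it is the matrix factorization problem, including Simonenko's $L^p$ theory for continuous coefficients [Si, CG].
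- For abelian $G$ it reduces to the additive jump problem of Andreotti–Hill [AH] and Chirka [Ch].

The recent papers [Go, F, T3] treat bundles of low regularity on one side of a hypersurface, under convexity or concavity assumptions.

### 1.3 New results

**Theorem A.** *Let $X$ be compact and $0<s\le\infty$. Assume that $S$ is Lipschitz if $s<1$, and of class $C^s$ if $s\ge1$. Then $\mathrm{cut}:\mathcal M^s\to\widehat{\mathcal M}^s_\downarrow$ is a homeomorphism.*

*For $s=0$ it can fail to be surjective, in every dimension, even for $G=\mathbb C^*$ and real analytic $S$.*

Thus the exact range in Teleman's theorem is $-1<\kappa\le\infty$.

In the next two theorems, $X$ need not be compact, $S$ is Lipschitz, and $J$ is continuous and integrable. A modulus of continuity $\omega$ is *Dini* if $\int_0^1\omega(t)\,dt/t<\infty$.

**Theorem B.**

1. *Let $\gamma$ be locally Dini continuous. Then $Q^\gamma$ has a holomorphic structure inducing $J$ off $S$ if and only if $\gamma$ is CR. This structure is unique.*
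2. *If moreover $\gamma\in C^s$ with $0<s<1$, then its holomorphic sections are $C^s$ up to $S$ on both sides.*
3. *For every concave modulus $\omega$ that is not Dini, and every $n$, there is a CR map $\gamma$ with modulus $O(\omega)$ for which no such structure exists.*

Now take $G=\mathrm{GL}_N$. Let $\mathcal E^p$ be the sheaf of solutions of the Riemann–Hilbert problem
$$\bar\partial u+au=0\ \text{ off }S,\qquad u^+=\gamma u^-\ \text{ on }S, \tag{2}$$
where $u$ is a section of the associated vector bundle whose boundary values $u^\pm$ are attained in $L^p_{\rm loc}$. This is the class $H^p$ defined in §2.

**Theorem C.** *Let $\gamma$ be merely continuous. It is CR if and only if, near each point of $S$, problem (2) has an invertible matrix solution $f$ with $f,f^{-1}\in H^2$. In that case $\mathcal E^p$ is a locally free $\mathcal O_X$-module of rank $N$, independent of $p\in(1,\infty)$.*

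Two consequences follow at once.

- On compact $X$, the $H^p$ solutions of (2) with continuous CR coefficient form a finite-dimensional space that does not depend on $p$.
- Let $X$ be Stein, let $S$ be separating, and let $a^\pm=0$. If a Dini continuous CR map $S\to G$ factors as $f^+(f^-)^{-1}$ with $f^\pm$ continuous on the two closed sides, then the factors can be chosen holomorphic in the interior. This follows from Theorem B and Grauert's theorem [Gr].

The main new content is the range below one derivative. There $\gamma$ has no jets to match, and extending it off $S$ produces unbounded connection forms. We instead solve the problem on complex lines transverse to $S$. The identity (9) below then shows that the remaining components of the connection are bounded and holomorphic along these lines, across $S$.

Eliminating one variable with a cutoff is an idea of Koszul–Malgrange [KM]. The case $s\ge1$ of Theorem A refines Teleman's argument. No novelty is claimed for Theorems B and C when $n=1$ or $G$ is abelian.

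## 2. Calculus on a Lipschitz graph

Write $z=(z',w)$ with $w=z_n=x+iy$, and $\bar\partial_j=\partial/\partial\bar z_j$. Locally
$$S=\{\rho=0\},\qquad \rho=y-\varphi(z',x),\qquad U^\pm=\{\pm\rho>0\},$$
where $\varphi$ is globally Lipschitz and $\varphi(0)=0$. We parametrize $S$ by $(z',x)$, with Lebesgue measure $m$. Let $\Gamma=\Gamma_{z'}\subset\mathbb C$ be the slice of $S$, oriented by increasing $x$. Put $u_t(z)=u(z',w+it)$.

We have $\nu=\bar\partial\rho\;m$. For $j<n$ put
$$\sigma=\bar\partial_n1_+=\tfrac i2(1+i\varphi_x)\,m,\qquad \lambda_j=\bar\partial_j\rho/\bar\partial_n\rho\in L^\infty(S),\qquad L_j=\bar\partial_j-\lambda_j\bar\partial_n .$$
Then $\bar\partial_j1_+=\lambda_j\sigma$. For a $(0,1)$-form $v$ we have $v\wedge\nu=\sum_{j<n}v(L_j)\,d\bar z_j\wedge\nu$.

Let $T$ be convolution in $w$ with $1/(\pi w)$. It inverts $\bar\partial_n$ on distributions whose support is bounded in $w$. The slicewise Cauchy integral is
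$$\mathsf Cu:=T(u\sigma)=\frac1{2\pi i}\int_\Gamma\frac{u(z',\zeta)}{\zeta-w}\,d\zeta .$$

Let $\mathcal K$ be the Bochner–Martinelli operator, so that $\phi=\mathcal K\bar\partial\phi=\sum_jK_j*\bar\partial_j\phi$ for compactly supported distributions $\phi$. The kernels $K_j$ are harmonic off $0$ and homogeneous of degree $1-2n$.

We use two standard facts, valid for $1<p<\infty$.

- **Coifman–McIntosh–Meyer [CMM].** For $t\neq0$ we have $\|(\mathsf Cu)_t\|_{L^p(\Gamma)}\le c\|u\|_{L^p(\Gamma)}$, where $c$ depends only on $p$ and $\operatorname{Lip}\varphi$. The limits $\mathsf C_\pm u$ as $t\to0\pm$ exist in $L^p(\Gamma)$, and $\mathsf C_+-\mathsf C_-=I$.
- **Calderón–Zygmund [St].** The operators $T$ on $\mathbb C$ and $\mathcal K$ on $\mathbb C^n$ map compactly supported $L^p$ functions boundedly into $W^{1,p}_{\rm loc}$.

On the strip $|\rho|<\varepsilon/2$ define
$$\mathsf P_\varepsilon u=(\mathsf Cu)_\varepsilon-(\mathsf Cu)_{-\varepsilon}=\frac1\pi\int_\Gamma\frac{\varepsilon\,u(z',\zeta)}{(\zeta-w)^2+\varepsilon^2}\,d\zeta .$$
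The kernel has integral $1$, by residues. Its modulus is $\lesssim\varepsilon/(|\operatorname{Re}\zeta-x|^2+\varepsilon^2)$. Hence $\mathsf P_\varepsilon u\to u$ in $L^q(S)$ for $u\in L^q(S)$ with $q<\infty$. The convergence is uniform if $u$ is continuous with compact support.

### Boundary values

Let $V$ be open, and let $u$ be continuous on $V\setminus S$ with $|\bar\partial u|\lesssim|u|$ there. We write $u\in H^p$ if $u_t|_S$ has limits $u^\pm$ in $L^p_{\rm loc}(S\cap V)$ as $t\to0\pm$.

**Lemma 1.** *If $u\in H^p$ with $1\le p<\infty$, then $u\in L^p_{\rm loc}(V)$ and*
$$\bar\partial(1_\pm u)=1_\pm\bar\partial u\pm u^\pm\nu. \tag{3}$$
*Conversely, let $p>1$. If $u\in L^p_{\rm loc}(V)$ satisfies (3) with $u^\pm\in L^p_{\rm loc}$, then $u\in H^p$ with these boundary values.*

*Proof.* For $t>0$, the translate $u_t$ is continuous with bounded $\bar\partial$ across $S$. It satisfies the plus case of (3), by mollification. Let $t\to0$. The minus case is symmetric.

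Conversely, let $\chi$ be a cutoff. By (3), $1_+\chi u=Tr+\mathsf C(\chi u^+)$ for some compactly supported $r\in L^p$. The left side vanishes below $S$. So, almost everywhere on $S$,
$$(\chi u)_\varepsilon=\mathsf P_\varepsilon(\chi u^+)+\int_{-\varepsilon}^{\varepsilon}(\partial_yTr)_t\,dt .$$
The last term is $O(\varepsilon^{1-1/p})$ in $L^p_{\rm loc}(S)$. ∎

For $p>1$ the class $H^p$ is therefore independent of coordinates. Adding the two equations (3) gives:

**Removability.** *A function in $H^1$ that is holomorphic off $S$ and satisfies $u^+=u^-$ is holomorphic.*

The proof of (3) also applies to forms that are continuous up to $S$ and have bounded $\bar\partial$.

### Smoothing

The next lemma adapts the approximation of CR functions through their jump representation; compare [Ch].

**Lemma 2.** *Let $u$ be continuous on $S\cap V$, with $\bar\partial_Su=v$ locally bounded. Let $K\subset S\cap V$ be compact. There are $u_l\in C_c^\infty(\mathbb C^n)$ such that*

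- *$u_l\to u$ uniformly on $K$, and $\sup|u_l|\le\sup_K|u|+1/l$;*
- *$L_ju_l\to v(L_j)$ in $L^q(K)$ for all $q<\infty$ and $j<n$.*

*Proof.* After multiplying by a cutoff, we may assume that $u$ and $v$ have compact support. The $d\bar z_j\wedge d\bar w$ component of $\bar\partial(u\nu)=v\wedge\nu$ reads
$$\bar\partial_j(u\sigma)-\bar\partial_n(\lambda_ju\sigma)=v(L_j)\sigma .$$
Applying $T$ gives $\bar\partial_j\mathsf Cu=\mathsf C(v(L_j))$ off $S$. Thus, on the strip,
$$\bar\partial_n\mathsf P_\varepsilon u=0,\qquad \bar\partial_j\mathsf P_\varepsilon u=\mathsf P_\varepsilon(v(L_j)).$$

The function $\mathsf P_\varepsilon u$ is continuous, because $z'\mapsto\varphi_x(z',\cdot)$ is weak-$*$ continuous into $L^\infty$. Its mollifications $u_{\varepsilon,\eta}$ therefore converge to it uniformly on $K$ as $\eta\to0$.

The functions $L_ju_{\varepsilon,\eta}=\bar\partial_ju_{\varepsilon,\eta}$ are uniformly bounded, and they converge to $\mathsf P_\varepsilon(v(L_j))$ in $L^1_{\rm loc}$ of the strip. They are holomorphic in $w$, so the mean value inequality gives convergence in $L^1(K)$. By boundedness they converge in every $L^q(K)$.

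Take a diagonal sequence with $\varepsilon\to0$, and cut off in thin neighbourhoods of $K$. ∎

Passing to the limit gives the chain rule: $\bar\partial_S\Psi(u)=\Psi'(u)v$ for holomorphic $\Psi$ and vector-valued $u$. Also, if $\phi$ and $\bar\partial\phi$ are continuous up to $S$ on one side, then translation and mollification give $\bar\partial_S\phi=\bar\partial\phi$.

Hence (1) is independent of the chart of $G$. It is also invariant under gauge transformations $\phi$ for which $\phi$ and $\bar\partial\phi$ are continuous up to $S$.

### Bounded integrable forms

We need a version of the Koszul–Malgrange theorem for bounded coefficients, with estimates. Bounded connections are also studied in [Go]. The proof below is a Kuranishi-type argument. Let $B_r$ denote the ball of radius $r$ about $0$.

**Lemma 3.** *Let $\beta\in L^\infty(B_{1/2})$ be a sufficiently small matrix $(0,1)$-form with $F(\beta)=0$. There is a continuous $h_\beta$ on $B_{1/4}$ with $\bar\partial h_\beta+\beta h_\beta=0$ and $|h_\beta-1|\le\frac12$. Moreover $\|h_\beta-h_{\beta'}\|_\infty\lesssim\|\beta-\beta'\|_\infty$.*

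*Proof.* The $L^2$ Dolbeault complex of a ball is exact in positive degrees [H]. Let $\Pi$ be the orthogonal projection onto $\ker\bar\partial$, and let $Rv$ be the minimal solution of $\bar\partial u=\Pi v$. Then $R$ is bounded. For forms of positive degree with $v,\bar\partial v\in L^2$, we have $v=\bar\partial Rv+R\bar\partial v$.

Solve $h=1-R(\beta h)$ in $L^2$ by a Neumann series. Then $\bar\partial h=-\Pi(\beta h)\in L^2$. Put $\psi=\bar\partial h+\beta h$. Mollifying $h$ justifies
$$\bar\partial(\beta h)=(\bar\partial\beta)h-\beta\wedge\bar\partial h=-\beta\wedge\psi .$$
Therefore $\psi=R\bar\partial(\beta h)=-R(\beta\wedge\psi)$. Since $\beta$ is small, $\psi=0$.

The Neumann series gives $\|h_\beta-h_{\beta'}\|_2\lesssim\|\beta-\beta'\|_\infty$. Iterating the identity $\chi u=\mathcal K\bar\partial(\chi u)$ with the Sobolev embedding gives the interior estimate
$$\sup|u|\lesssim\|u\|_2+\|\bar\partial u+\beta u\|_\infty ,$$
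together with continuity of $u$. Apply it first to $h_{\beta'}$ and then to $h_\beta-h_{\beta'}$. Since $h_0=1$, the lemma follows. ∎

## 3. Local factorization

In this section $G=\mathrm{GL}_N$. Let $V_0=\{|z'|<3,\ |w|<3\}$. A *datum* is a continuous triple $d=(a^-,a^+,\gamma)$ on $V_0$, with $a^\pm$ integrable and $\gamma$ CR. We measure differences of data in the supremum norm.

**Proposition 4.** *Let $6\le p<\infty$. There is $\epsilon>0$, depending only on $p,n,N$ and $\operatorname{Lip}\varphi$, with the following property. For each datum with $|a^\pm|,|\gamma-1|<\epsilon$, problem (2) has an invertible matrix solution $f_d$ on $B_{1/4}$ with $f_d,f_d^{-1}\in H^p$. Moreover*
$$\|f_d-f_{d'}\|_{L^p(B_{1/4})}\lesssim\|d-d'\|_\infty. \tag{4}$$

Smallness is no restriction locally. A constant change of frame gives $\gamma(0)=1$. A dilation then makes the datum small without changing $\operatorname{Lip}\varphi$.

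*Proof.* Throughout, $|z'|<1$.

**Step 1: the problem on a slice.** Consider continuous $(b^-,b^+,v)$ with $b$ and $v-1$ of size $O(\epsilon)$, both vanishing outside $\Delta=\{|w|<2\}$. No integrability or CR condition is assumed. On each slice solve
$$g=1-T(b_ng)+\mathsf C((v-1)g^-),\qquad g^-=1-T(b_ng)+\mathsf C_-((v-1)g^-)$$
in $L^p(\Delta)\oplus L^p(\Gamma\cap\Delta)$.

Since $p>2$, the operator $T$ maps $L^p(\Delta)$ to bounded Hölder functions. So the system is a contraction for small $\epsilon$, uniformly in $z'$. The Neumann series is measurable in $z'$. The first formula extends $g$ to $\mathbb C\setminus\Gamma$.

In the same way solve $k=1+T(kb_n)-\mathsf C(k^+(v-1))$. Then
$$\bar\partial_ng=-b_ng,\quad g^+=vg^-,\qquad \bar\partial_nk=kb_n,\quad k^+v=k^- , \tag{5}$$
and $g,k\to1$ as $w\to\infty$. Removability and Liouville's theorem give $kg=1$.

Both $g$ and $k$ are bounded in the norm
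$$\sup_{z'}\ \sup_{t\ne0}\ \|g_t\|_{L^p(\Gamma_{z'}\cap\{|x|<3\})}. \tag{6}$$
In this norm they are Lipschitz functions of $(b,v)$, with the supremum norm on the data. By dominated convergence in $z'$, they attain their boundary values in $L^p_{\rm loc}(S)$. Their formulas show that they are locally bounded off $S$.

**Step 2: the other derivatives, for smooth data.** Suppose that $b^\pm$ and $v$ are restrictions of smooth objects on $\mathbb C^n$, with $v$ invertible everywhere and $v=1$ for $|w|\ge2$. The hypersurface remains Lipschitz. For $j<n$ put
$$F_j(b)=\bar\partial_nb_j-\bar\partial_jb_n+[b_n,b_j]\quad\text{off }S, \tag{7}$$
$$D_j(b,v)=L_jv+b^+(L_j)v-vb^-(L_j)\quad\text{on }S. \tag{8}$$
We claim that, as distributions off $S$,
$$\bar\partial_jg+b_jg=g\beta_j,\qquad \beta_j:=T(kF_jg)+\mathsf C(k^+D_jg^-). \tag{9}$$

To prove this, set
$$A=1_-b^-+1_+(v^{-1}b^+v+v^{-1}\bar\partial v),\qquad Y=1_-g+1_+v^{-1}g .$$
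The form $A$ is bounded and has locally bounded variation. Neither $Y$ nor $Y^{-1}$ jumps across $\Gamma$. By (3) and (5), on each slice,
$$Y=1-T(A_nY),\qquad Y^{-1}=1+T(Y^{-1}A_n).$$
Thus $Y^{\pm1}$ are bounded and Hölder in $w$, uniformly in $z'$.

Let a superscript $\tau$ denote translation by $\tau$ in $z'$. Computing $\bar\partial_n(Y^{-1}Y^\tau)$ gives
$$Y^\tau-Y=-Y\,T\big(Y^{-1}(A_n^\tau-A_n)Y^\tau\big).$$
On each slice $\|A_n^\tau-A_n\|_{L^p}=O(|\tau|^{1/p})$. Hence $Y$, and so $Y^{-1}$, is jointly continuous.

The difference quotients of $A_n$ converge weak-$*$ as measures. The transpose of $T$ maps compactly supported continuous functions to continuous functions. We may therefore divide by $|\tau|$ and pass to the limit in each real direction. This gives
$$\bar\partial_jY=-Y\,T\big(Y^{-1}(\bar\partial_jA_n)Y\big).$$

Mollifying $Y^{\pm1}$ justifies the product rule
$$\bar\partial_n(Y^{-1}A_jY)=Y^{-1}(\bar\partial_nA_j+[A_n,A_j])Y .$$
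Apply $T$, multiply by $Y$, and add the previous identity:
$$\bar\partial_jY+A_jY=Y\,T\big(Y^{-1}F_j(A)Y\big).$$

Here $F_j(A)$ is the measure given by formula (7) on the whole space. Differentiating $1_+$, we find
$$F_j(A)=1_-F_j(b^-)+1_+v^{-1}F_j(b^+)v+v^{-1}D_j\,\sigma .$$
On $S$ we have $Y=g^-$ and $Y^{-1}v^{-1}=k^+$. Hence
$$Y^{-1}F_j(A)Y=kF_jg+k^+D_jg^-\sigma .$$
This proves (9) on $U^-$. Multiplying by $v$ proves it on $U^+$.

**Step 3: passage to the given datum.** Choose a cutoff $\chi(w)$ supported in $\Delta$ and equal to $1$ for $|w|\le1$. Put
$$b=\chi a,\qquad v=1+\chi(\gamma-1).$$
For smooth $(a,\gamma)$, direct computation gives
$$F_j(b)=\chi F_j(a)+F_j^0,\qquad D_j(b,v)=\chi D_j(a,\gamma)+D_j^0,$$
where
$$F_j^0=(\bar\partial_n\chi)a_j+(\chi^2-\chi)[a_n,a_j],$$
$$D_j^0=(L_j\chi)(\gamma-1)+(\chi^2-\chi)\big(a^+(L_j)(\gamma-1)-(\gamma-1)a^-(L_j)\big).$$
These two expressions contain no derivatives of the datum, and they vanish for $|w|<1$.

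Now approximate the datum on $\{|z'|\le1,\ |w|\le2\}$. Translating $a^\pm$ vertically and mollifying gives smooth forms $a_l^\pm\to a^\pm$, uniformly up to $S$. Since $\bar\partial a^\pm=-a^\pm\wedge a^\pm$ is continuous up to $S$, we also have $F(a_l^\pm)\to0$ uniformly. (This shows that our integrability condition agrees with the formal integrability of [T1].)

Lemma 2, applied to $\gamma-1$, gives smooth $\gamma_l\to\gamma$ uniformly, with $|\gamma_l-1|<2\epsilon$ everywhere. By (1), $D_j(a_l,\gamma_l)\to0$ in $L^6$.

Apply Step 2 to the cut-off approximations. Their solutions $g_l,k_l$ converge to $g,k$ in the norm (6). As $p\ge6$, Hölder's inequality shows that both densities in (9) converge in $L^2$. So the functions $\beta_{j,l}$ converge in $L^2_{\rm loc}$. Therefore (9) holds for the given datum, with
$$\beta_j=T(kF_j^0g)+\mathsf C(k^+D_j^0g^-). \tag{10}$$

**Step 4: removing $\beta$.** Let $W=\{|z'|<1,\ |w|<\frac12\}$ and $\beta=\sum_{j<n}\beta_j\,d\bar z_j$. The densities in (10) are supported in $1\le|w|\le2$, and their $L^1$ norms on slices are $O(\epsilon)$. Hence, on all of $W$, the form $\beta$ is holomorphic in $w$, and
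$$\|\beta\|_{L^\infty(W)}\lesssim\epsilon,\qquad \|\beta_d-\beta_{d'}\|_{L^\infty(W)}\lesssim\|d-d'\|_\infty .$$

On $W\setminus S$ we have $\bar\partial g+ag=g\beta$, so $\bar\partial g$ is locally bounded there. After a change on a null set of slices, $g$ is therefore continuous off $S$. It is invertible there because $k$ is locally bounded. Thus $\beta=g^{-1}\bar\partial g+g^{-1}ag$. Gauge covariance, justified by mollifying $g$, gives $F(\beta)=0$ off $S$.

Every coefficient of the distribution $F(\beta)$ is annihilated by $\bar\partial_n$ on $W$. Pair such a coefficient with a test function $\psi(z')$ of small support. The result is a holomorphic function on the disc $|w|<\frac12$. It vanishes on the nonempty open set of those $w$ for which $\operatorname{supp}\psi\times\{w\}$ misses $S$. So it vanishes identically, and $F(\beta)=0$ on $W$.

Put $f_d=gh_\beta$, with $h_\beta$ from Lemma 3. This solves (2), and its inverse is $h_\beta^{-1}k$. Both lie in $H^p$. The Lipschitz estimates for $g$, $\beta$ and $h_\beta$ give (4). ∎

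**Proof of Theorem C.** If $\gamma$ is CR, Proposition 4 provides $f$.

Conversely, suppose that $f$ is given. For $t>0$, the function $\gamma^{(t)}=f_t(f_{-t})^{-1}$ is continuous near $S$, and
$$\bar\partial\gamma^{(t)}=\gamma^{(t)}(a^-)_{-t}-(a^+)_t\,\gamma^{(t)} .$$
It converges to $\gamma$ in $L^1_{\rm loc}(S)$. This gives (1).

Finally, let $1<p<\infty$. Apply Proposition 4 with an exponent $q\ge\max(6,p,p/(p-1))$. If $u\in\mathcal E^p$, then $f^{-1}u$ lies in $H^1$, is holomorphic off $S$, and has no jump. So it is holomorphic. Hence $\mathcal E^p=f\,\mathcal O^N$ near the given point of $S$. Any two values of $p$ can be treated with the same $f$. Off $S$, use Lemma 3. ∎

## 4. Regularity of solutions

The next result uses neither integrability nor the CR condition. Its proof freezes the coefficient $\gamma$, a classical device in one variable.

**Proposition 5.** *Let $u\in H^p$, with $p>1$, solve (2) on $V$. Assume that $|a|,|\gamma|,|\gamma^{-1}|\le M$ and that $\gamma$ has a Dini modulus $\omega$. Then $u$ is continuous up to $S$ from each side. For $V'\Subset V$,*
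$$\sup_{V'}|u|\le c\,\|u\|_{L^p(V)} .$$
*If $\omega(t)=Mt^s$ with $0<s<1$, the same bound holds for the $C^s$ norm on each side. The constant $c$ depends on $(a,\gamma)$ only through $M$ and $\omega$.*

*Proof.* Away from $S$ this is the usual interior estimate. Let $\chi$ be a cutoff supported in a ball of radius $r$ centred on $S$. By (3),
$$1_\pm\chi u=\pm\Psi^\pm+N^\pm,\qquad \Psi^\pm=\mathcal K(\chi u^\pm\nu),\qquad N^\pm=\mathcal K\big(1_\pm\bar\partial(\chi u)\big). \tag{11}$$
The densities defining $N^\pm$ are $O(|u|)$.

**Continuity.** Let $\pi$ be vertical projection onto $S$, and put $\tilde\gamma=\gamma\circ\pi$. Set
$$\mu=\chi u^-,\qquad \phi=1_-\chi u+1_+\tilde\gamma^{-1}\chi u,\qquad Z=N^-+\tilde\gamma^{-1}N^+ .$$
Then (11) gives $\phi=\mathcal H\mu+Z$ off $S$, where
$$\mathcal H\mu(z)=\int_S\Big(\sum_jK_j(z-\zeta)\,\bar\partial_j\rho(\zeta)\Big)\big(\tilde\gamma(z)^{-1}\gamma(\zeta)-1\big)\mu(\zeta)\,dm(\zeta).$$

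The kernel is bounded by a constant times $\omega(|\pi z-\zeta|)\,|\pi z-\zeta|^{1-2n}$. By the Dini condition this is integrable on $S$, which has dimension $2n-1$.

Let $\Sigma\subset S$ be the piece lying over the parameter ball of radius $r$. By Schur's test, for small $r$ all the operators $\mathcal H_t\mu=(\mathcal H\mu)_t|_\Sigma$ have norm at most $\frac12$ on $L^q(\Sigma)$. This holds for every $t$, including $t=0$, and every $1\le q\le\infty$. Letting $t\to0-$ and using dominated convergence gives $\mu=\mathcal H_0\mu+Z|_\Sigma$. Thus
$$\mu=\sum_{l\ge0}\mathcal H_0^l\,(Z|_\Sigma). \tag{12}$$

Suppose that $u\in L^q$ on the support of $\chi$, with $q\ge p$. Then $N^\pm\in W^{1,q}_{\rm loc}$. If $q<2n$, the Sobolev trace theorem bounds $Z_t$ in $L^{q^*}(\Sigma)$, uniformly in $t$, where
$$q^*=q\,\frac{2n-1}{2n-q}.$$
If $q=2n$, any finite $q^*$ is allowed.

By (12) and the identity $\phi=\mathcal H\mu+Z$, the functions $\phi_t$ are then bounded in $L^{q^*}(\Sigma)$. So $u\in L^{q^*}$ on the set where $\chi=1$. The ratio $q^*/q$ stays bounded away from $1$. After finitely many steps on shrinking balls we therefore reach $q>2n$.

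Now $Z$ is continuous, and $\mu$ is bounded by (12). The part of $\mathcal H\mu$ coming from $|\pi z-\zeta|<\delta$ tends to $0$ uniformly with $\delta$, so $\mathcal H\mu$ is continuous. Hence $\phi$ extends continuously across $S$. Every step comes with a norm estimate, which proves the first assertion.

**Hölder estimate.** Since $u$ is now bounded, $N^\pm\in C^s$. On $U^+$, equation (11) says that $\Psi^-=N^-$. So $\Psi^-$ is both harmonic and $C^s$ there, which gives $|\nabla\Psi^-|\lesssim\rho^{s-1}$. Moreover,
$$|\nabla\Psi^+(z)-\tilde\gamma(z)\nabla\Psi^-(z)|\lesssim\int_{\mathbb R^{2n-1}}\frac{|\xi|^s\,d\xi}{(|\xi|+\rho(z))^{2n}}\lesssim\rho(z)^{s-1}.$$
Hence $|\nabla\Psi^+|\lesssim\rho^{s-1}$ on $U^+$.

Join two points at distance $\delta$ by a path that goes up by a fixed multiple of $\delta$, then across, then down. Integrating along it shows that $\Psi^+\in C^s$. So $\chi u=\Psi^++N^+$ is $C^s$ on the plus side. The minus side is symmetric, with $\gamma^{-1}$ in place of $\gamma$. All bounds are linear in $\sup|u|$. ∎

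## 5. Proof of Theorem B

**Proposition 6.** *Let $G$ be arbitrary, and let $\gamma$ be Dini continuous and CR. Near every point of $X$, the bundle $Q^\gamma$ has a continuous section that is holomorphic off $S$.*

*If $\gamma\in C^s$ with $0<s<1$, this section is $C^s$ on each side. For integrable CR data close to $(J,\gamma)$ in $C^0\times C^s$, it can be chosen on a fixed neighbourhood so as to depend continuously on the data in the $C^s$ norm.*

*Proof.* At a point off $S$, insert an auxiliary hyperplane with $\gamma=1$. By (3), a continuous solution on its two sides is a solution across it. So it suffices to treat a point $0\in S$. We normalize so that $\gamma(0)=1$.

**The case $G=\mathrm{GL}_N$.** Take $f=f_d$ from Proposition 4. The transpose of $f^{-1}$ solves (2) with data $(-a^{\mathsf T},(\gamma^{\mathsf T})^{-1})$. By Proposition 5, both $f$ and $f^{-1}$ are continuous up to $S$. They are $C^s$ if $\gamma$ is.

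For a nearby datum $d'\ne d$, put $\delta=\|a-a'\|_\infty+\|\gamma-\gamma'\|_{C^s}$. The column $\big((f_d-f_{d'})/\delta,\ f_{d'}\big)$ solves (2) with coefficients
$$\begin{pmatrix}a&(a-a')/\delta\\0&a'\end{pmatrix},\qquad \begin{pmatrix}\gamma&(\gamma-\gamma')/\delta\\0&\gamma'\end{pmatrix}.$$
These satisfy the hypotheses of Proposition 5 uniformly in $d'$. By (4) the column is bounded in $L^p$. Therefore $\|f_d-f_{d'}\|_{C^s}\lesssim\delta$ on each side of a smaller ball.

**General $G$.** By Ado's theorem we may assume $\mathfrak g\subset\mathfrak{gl}_N$. A neighbourhood of $1$ in $G$ is then a local complex subgroup of $\mathrm{GL}_N$. By the chain rule, $\gamma$ is CR as a matrix function near $0$.

Take the matrix solution $f$ just constructed. After multiplying on the right by a constant and shrinking the neighbourhood, $f$ is close to $1$ on both sides.

Let $\mathfrak m$ be a complex complement of $\mathfrak g$ in $\mathfrak{gl}_N$. The map $(\xi,\eta)\mapsto e^\xi e^\eta$ on $\mathfrak g\times\mathfrak m$ gives holomorphic coordinates near $1$. The coordinate $\eta$ is invariant under small left translations by $\exp\mathfrak g$.

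Write $f=e^\xi e^\eta$. By this invariance, $f^+=\gamma f^-$ gives $\eta^+=\eta^-$. Likewise, $\bar\partial f=-af$ gives $\bar\partial\eta=0$ off $S$. By removability, $\eta$ is holomorphic. So $e^\xi=fe^{-\eta}$ is a $G$-valued solution.

The same constant and the same neighbourhood work for nearby data. Composition with a smooth map is continuous on $C^s$, so continuous dependence is preserved. ∎

**Parts 1 and 2.** Two continuous sections of $Q^\gamma$ that are holomorphic off $S$ differ by a continuous $G$-valued map that is holomorphic off $S$. By removability this map is holomorphic. Hence the sections of Proposition 6 define a holomorphic structure. This structure is unique and has the stated regularity.

Conversely, suppose that the structure exists, and let $f$ be a local holomorphic section. Then $f_t(f_{-t})^{-1}\to\gamma$ locally uniformly on $S$. As in the proof of Theorem C, this gives (1).

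**Part 3.** Take $X=\mathbb P^{n-1}\times\mathbb P^1$, $S=\mathbb P^{n-1}\times\mathbb{RP}^1$, $G=\mathbb C^*$ and $a^\pm=0$. Let $\psi\ge0$ be a cutoff on $\mathbb R$ equal to $1$ near $0$. Put
$$u(x)=\psi(x)\,\omega(\max(x,0)),\qquad \gamma=e^{u}.$$
This map has modulus $O(\omega)$. It is CR because it does not depend on $z'$.

Suppose that there were a continuous section $f$, holomorphic off $S$, near a point with $w=0$. Choose logarithms with $\log f^+-\log f^-=u$. On a slice, $\mathsf Cu-\log f$ has no jump, so it is holomorphic. Then $\mathsf Cu$ is bounded near $0$. But
$$2\pi i\,\mathsf Cu(-t)=\int_0^\infty\frac{u(x)}{x+t}\,dx\longrightarrow\infty\qquad(t\downarrow0),$$
a contradiction. ∎

## 6. Proof of Theorem A for $s<1$

The last example, with framings $\theta^-=1$ and $\theta^+=e^u$, is a point of $\widehat{\mathcal M}^0_\downarrow$ outside the image of $\mathrm{cut}$. This settles $s=0$. From now on $0<s<1$.

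**Injectivity.** An isomorphism between two cut bundles that preserves the framings descends to a $C^s$ isomorphism on $X$. In local holomorphic sections it is a continuous $G$-valued map, holomorphic off $S$. By removability it is holomorphic.

**The quotient maps are open.** Let $\mathcal A(Q)$ be the space of triples $(J,\theta^-,\theta^+)$ on $Q$. Suppose that $\phi$ is an isomorphism from an element of $\mathcal A(Q)$ to an element of $\mathcal A(Q')$. Locally $\bar\partial\phi=\phi a-a'\phi$, so $\bar\partial\phi$ is continuous up to the boundary.

Consequently $\phi$ induces a homeomorphism of all of $\mathcal A(Q)$ onto $\mathcal A(Q')$, preserving isomorphism classes. Saturations of open sets are therefore open, and $\mathcal A(Q)\to\widehat{\mathcal M}^s$ is an open map. So is its restriction $\mathcal A_\downarrow(Q)\to\widehat{\mathcal M}^s_\downarrow$ to the preimage of $\widehat{\mathcal M}^s_\downarrow$.

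It remains to prove the following. Near each $d_0\in\mathcal A_\downarrow(Q)$ there is a continuous family $(J_d,\theta_d)$, on one smooth bundle $P$ over $X$, whose cut is isomorphic to $d$. This gives both surjectivity and continuity of the inverse.

**Construction of the family.** Apply Proposition 6 to $\gamma_d=\theta^+(\theta^-)^{-1}$. We obtain finite open covers $V_i\Subset V_i'$ of $X$ and sections $f_i(d)$ of $Q^{\gamma_d}$ over $V_i'$, continuous in $d$ in the $C^s$ norm.

Write $f_j=f_i\,g_{ij}(d)$. The maps $g_{ij}(d)$ are holomorphic, so they depend continuously on $d$ in $C^\infty_{\rm loc}$. Let $P$ be the smooth bundle with local sections $e_i$ and cocycle $g^0_{ij}=g_{ij}(d_0)$.

Choose a partition of unity $(\chi_i)$ subordinate to $(V_i)$. On $\overline V_j$ consider the equation
$$\sum_i\chi_i\,\operatorname{Ad}(g^0_{ji})\log\big(g_{ij}\,u_j\,g^0_{ji}\big)=0 \tag{13}$$
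for $u_j$ near $1\in G$. At $d=d_0$ it reads $\log u_j=0$. By the implicit function theorem, for $d$ near $d_0$ it has a unique solution near $1$. This solution is smooth and depends continuously on $d$ in $C^\infty$.

Substituting $g_{kj}u_jg^0_{jk}$ into the $k$-th equation gives $\operatorname{Ad}(g^0_{kj})$ applied to the left side of (13). By uniqueness, $g_{kj}u_j=u_kg^0_{kj}$.

Hence $e_i\mapsto f_i(d)u_i(d)$ defines an isomorphism $\phi_d:P\to Q^{\gamma_d}$. It is $C^s$ on each side and continuous in $d$. Let $J_d$ be the structure on $P$ given by the forms $u_i^{-1}\bar\partial u_i$, and put
$$\theta_d=\phi_d^{-1}\theta^-=\phi_d^{-1}\theta^+ .$$
Then $J_d$ is smooth and integrable, and $(J_d,\theta_d)$ is continuous in $d$. The map $\phi_d$ identifies its cut with $d$. ∎

## 7. Proof of Theorem A for $s\ge1$

We follow Teleman's jet matching, with two changes. An elementary argument replaces Schauder regularity, which admits integer $s$. A nonlinear Borel construction handles the quotient topology at $s=\infty$.

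The flow of a smooth transverse vector field gives a $C^s$ collar $S\times(-1,1)$, with normal coordinate $t$. For a section $b$ that is differentiable on each side, let $[b]_l$ be the jump of $\partial_t^lb$ across $S$.

Suppose that $b$ is $C^l$ on each side, with $1\le l\le s$, and that $[b]_i=0$ for $i<l$. In collar coordinates, the only derivative of order at most $l$ that can jump is $\partial_t^lb$. So $b$ is $C^{l-1}$ across $S$, the jump $[b]_l$ is independent of trivializations, and
$$[\bar\partial b]_{l-1}=\bar\partial t\wedge[b]_l. \tag{14}$$
If $b$ is $C^r$ on each side, with $r\le s$, and all jumps of order at most $r$ vanish, then $b\in C^r(X)$ with equivalent norms.

**Injectivity.** Let $\phi$ be a $C^s$ gauge transformation on $\widehat X$, equal to $1$ on the boundary. Suppose that it relates two $C^{s-1}$ structures on $X$, so that $\bar\partial\phi=\phi a-a'\phi$ off $S$.

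Assume that $\phi$ is $C^{l-1}$ across $S$, with $1\le l\le s$. Then so is $\phi a-a'\phi$. By (14), $\bar\partial t\,[\phi]_l=0$, so $[\phi]_l=0$. By induction, $\phi\in C^s(X)$.

**The inverse for finite $s$.** Let $J$ represent a point of $\widehat{\mathcal M}^s_\downarrow$. Suppose that $[a]_i=0$ for $i<l$, where $0\le l\le s-1$. Then
$$\bar\partial t\wedge[a]_l=0 .$$
For $l=0$ this is the CR condition. For $l\ge1$ it follows from (14), because $\bar\partial a=-a\wedge a$ is $C^{l-1}$ across $S$. Hence $[a]_l=c\,\bar\partial t$ for a unique $c\in C^{s-1-l}(S,\operatorname{ad}P)$.

Apply Whitney's extension theorem ([St], [T1, §5.1]) in collar coordinates. It gives $\xi_l\in C^s(X,\operatorname{ad}P)$, supported in the collar and depending continuously on $c$, such that on $S$
$$\partial_t^i\xi_l=0\quad(i\le l),\qquad \partial_t^{l+1}\xi_l=-c .$$

The gauge transformation $\phi=\exp(1_+\xi_l)$ changes $a$ to $\phi^{-1}a\phi+\phi^{-1}\bar\partial\phi$. On each side of $S$, this has the same $l$-jet along $S$ as $a+\bar\partial(1_+\xi_l)$. By (14), its jumps vanish through order $l$.

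After finitely many steps we obtain a $C^{s-1}$ structure on $X$. Being continuous and integrable off $S$, it is integrable on $X$, by (3) for forms. It depends continuously on $J$, and its cut is gauge equivalent to $J$. By injectivity, this construction descends to a continuous inverse of $\mathrm{cut}$.

**The inverse for $s=\infty$.** Identify $\operatorname{ad}P$ over the collar with a pull-back from $S$. Let $\chi$ be a cutoff supported in $(-1,1)$ and equal to $1$ near $0$. Run the same induction with
$$\xi_l=-\chi(t)\,t^{l+1}c/(l+1)! .$$

The Taylor coefficient of $t^i$ in $\log(e^{\xi_0}\cdots e^{\xi_l})$ is independent of $l$ for $l\ge i$. Call it $c_i$. It depends continuously on $J$ in $C^\infty(S)$, and $c_0=0$. Put
$$\xi=\sum_{i\ge1}\chi(R_it)\,t^ic_i,\qquad R_i=M_i\,(1+\|c_i\|_{C^i}).$$

For sufficiently large constants $M_i\ge1$, independent of $J$, the $i$-th term has $C^{i-1}$ norm at most $2^{-i}$. The series therefore converges in every $C^r$ norm, uniformly in $J$. Each term is continuous in $J$, so $\xi$ depends continuously on $J$ in $C^\infty$.

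The section $\xi$ has the prescribed Taylor series along $S$. Hence $J\cdot\exp(1_+\xi)$ has no jumps of any order. As before, this gives a continuous inverse of $\mathrm{cut}$, and Theorem A is proved. ∎
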